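\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Polymatroid Prophet Inequalities against an Almighty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gambler is shown independent, non-negative weights one at a time and must decide on the spot how much of each to take, subject to a polymatroid constraint. D\"utting and Kleinberg (2013) proved that she can earn half as much as a prophet, provided that the adversary who orders the sequence knows only the weights that have already been shown.

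We consider the almighty adversary, who sees all the weights before choosing the order. The factor $1/2$ was recently established against this adversary for matroids. We prove it for every linear polymatroid, and more generally for every polymatroid that is represented by modular elements of a lattice. This class contains all matroids, network flow constraints and position auctions, and the factor is best possible. For arbitrary polymatroids we prove a factor of $1/10$, which to our knowledge is the first constant. Whether $1/2$ holds for all polymatroids remains open. Both algorithms are deterministic and fix their thresholds in advance. The first yields posted prices that earn half of the optimal revenue when buyers arrive in the worst order for their realized values.
\end{abstract}

\section{Introduction}\label{sec:intro}

A prophet inequality bounds the cost of having to decide immediately. Weights with known distributions are revealed in sequence, an online algorithm makes an irrevocable decision about each, and its expected reward is compared with the offline optimum. Because the algorithms tend to be threshold rules, these inequalities are also a standard route to approximately optimal posted-price mechanisms~\cite{CHMS}.

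Krengel and Sucheston~\cite{KS} showed that an algorithm that may keep one of $n$ independent, non-negative weights can earn $\frac12\E[\max_i w_i]$, and that no larger constant is possible. Samuel-Cahn~\cite{SC} achieved this with a single fixed threshold. Kleinberg and Weinberg~\cite{KW} obtained the same factor under any matroid constraint. D\"utting and Kleinberg~\cite{DK} extended it to polymatroids, where each agent $i$ receives an amount $z_i$ and the vector $z$ must lie in the polytope $P_f$ of a submodular function $f$. Their algorithm guarantees
\[
 \E[w\cdot z]\ \ge\ \frac12\cdot\E\Big[\max_{y\in P_f}w\cdot y\Big].
\]

The last two theorems assume that the next agent is chosen without looking at any unrevealed weight. Their proofs rely on this, since they need an agent's weight to be independent of the threshold she faces. The assumption fails as soon as arrival times are related to weights, for instance when agents arrive from lightest to heaviest. The \emph{almighty adversary} covers all such dependence: it sees every weight and then picks the worst order. For matroids, Feldman, Svensson and Zenklusen~\cite{FSZ} obtained a factor of $1/4$ against this adversary, and Abdi, Banihashem, Hajiaghayi and Mittal~\cite{ABHM} recently obtained $1/2$.

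These results do not carry over to polymatroids. The reduction of~\cite{DK} replaces an agent by many matroid elements of identical weight, whereas both matroid proofs need independent elements. Both also compete with the ex-ante relaxation, which only requires the \emph{expected} allocation to be feasible, and for polymatroids that is hopeless. Take $K^2$ agents, let $f(S)=|S|+K-1$ for $S\neq\emptyset$, and let each weight be $1$ with probability $1/K$ and $0$ otherwise. Giving $K$ units to every agent of weight $1$ is feasible in expectation and earns $K^2$, but the prophet earns less than $2K$.

\paragraph{Our Contribution}
Write $z(w,\pi)$ for the output of an algorithm on weights $w$ and arrival order $\pi$. We give deterministic online algorithms with
\[
 \E\Big[\min_\pi\ w\cdot z(w,\pi)\Big]\ \ge\ c\cdot\E\Big[\max_{y\in P_f}w\cdot y\Big]
\]
in two settings.
\begin{itemize}
\item We obtain the optimal constant $c=1/2$ for every \emph{modularly representable} polymatroid (Theorem~\ref{thm:half}). This class contains the linear polymatroids over any field, the rank functions of all matroids, and all non-negative combinations of these. It includes both applications in~\cite{DK}. On this class our theorem strengthens that of~\cite{DK} with no loss in the factor, and it extends that of~\cite{ABHM} from matroids, with the prophet as benchmark.
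\item We obtain $c=1/10$ for \emph{every} polymatroid (Theorem~\ref{thm:general}). We know of no earlier constant.
\end{itemize}
Both results remain true for negatively associated weights, and both algorithms allocate integer amounts when the representation, respectively $f$, is integer-valued. We have not been able to prove or refute $c=1/2$ for all polymatroids, and we do not address running time.

The matroid algorithm partitions the \emph{agents} into classes and gives each class a threshold. In the example above, every agent owns one private unit and shares $K-1$ units with everyone else, and the two kinds of unit call for different thresholds. We therefore divide the \emph{capacity} into layers, and let one agent draw from several of them. For a linear polymatroid the layers come from a chain of subspaces, and an agent's share of a layer comes from intersecting her subspace with the chain. An arbitrary polymatroid has no such intersections. There we replace them by a rule that deducts from each share everything the agent could draw from cheaper layers. The rule is always feasible, and its waste can be bounded when the thresholds are spaced geometrically.

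\paragraph{Related Work}
The closest work is that of Kalantarzadeh and Pashkovich~\cite{KP} and Abdi et al.~\cite{ABHM}. Both decompose a matroid by repeatedly contracting a set whose expected surplus is largest relative to its rank, and the latter proves that the resulting rule withstands the almighty adversary. Our threshold equation and the accounting in Section~\ref{sec:proof} are adapted from these papers. What is new in Section~\ref{sec:modular} is to carry out the decomposition in a lattice and to split agents between layers. MacRury, Nuti and Vondr\'ak~\cite{MNV} and~\cite{KP} use such decompositions for several matroids at once. The idea of protecting a chain of sets by contraction already appears in~\cite{FSZ}.

For subspaces, our chain is an analogue of the Harder--Narasimhan filtration~\cite{HN}. The property of intersections that we use is known in information theory as common information~\cite{HRSV}, and it underlies Ingleton's inequality~\cite{Ing}. Both of our constructions minimize expressions of the form $f(W)+\sum_i c_i f(i\mid W)$, which Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV} used to extend submodular functions to fractional points.

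Other work on polymatroids keeps the weaker adversary. The conference version of~\cite{DK} allows concave utilities, which we do not consider, and Bayrak, P{\i}nar and Vohra~\cite{BPV} give an approach through linear programming. A separate line of work replaces known distributions by one sample of each. For matroids it achieves $1/2$ when the order is fixed in advance~\cite{Single}, and a very small constant against the almighty adversary~\cite{OpenAI}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Polymatroids}
The set of agents is $\U=\{1,\dots,n\}$. A \emph{rank function} is a non-decreasing submodular function $f:2^\U\to\R_+$ with $f(\emptyset)=0$. Its \emph{polymatroid} is $P_f=\{z\in\R_+^\U : z(S)\le f(S)\text{ for all }S\subseteq\U\}$, where $z(S)=\sum_{i\in S}z_i$.

\paragraph{Online Selection against the Almighty Adversary}
The weights $w_1,\dots,w_n$ are independent and non-negative, with known distributions and finite means. Agents arrive in an order $\pi$ that the algorithm does not know in advance. When agent $i$ arrives, the algorithm sees $i$ and $w_i$ and irrevocably chooses $z_i$. The final vector must lie in $P_f$. We write
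\[
 \ALG=\E\Big[\min_\pi\ w\cdot z(w,\pi)\Big],\qquad \OPT=\E\Big[\max_{y\in P_f}w\cdot y\Big].
\]
Since $w\cdot y=\int_0^\infty y(\{i:w_i>t\})\,dt$, we have
\begin{equation}\label{eq:levels}
 \OPT\le\int_0^\infty\E\big[f(\{i:w_i>t\})\big]\,dt.
\end{equation}

\paragraph{Ranked Lattices}
A \emph{ranked lattice} is a lattice $L$ with least element $0$, together with a non-decreasing function $r:L\to\R_+$ that takes finitely many values and satisfies $r(0)=0$ and
\begin{equation}\label{eq:submod}
 r(X\wedge Y)+r(X\vee Y)\le r(X)+r(Y)\qquad\text{for all }X,Y\in L.
\end{equation}
One example is $2^\U$ with a rank function. Another is the lattice of subspaces of a finite-dimensional vector space with $r=\dim$. Put $r(X\mid Y)=r(X\vee Y)-r(Y)$. We use three standard facts.
\begin{itemize}
\item[(R1)] $r(X\mid Y)$ is non-decreasing in $X$ and non-increasing in $Y$.
\item[(R2)] $r(X\vee X'\mid Y)=r(X\mid Y)+r(X'\mid X\vee Y)\le r(X\mid Y)+r(X'\mid Y)$.
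\item[(R3)] If $W\le W'$, then $r(X\mid W)-r(X\mid W')$ is non-decreasing in $X$ and lies between $0$ and $r(W'\mid W)$.
\end{itemize}
For (R1), take $Y\le Y'$ and apply \eqref{eq:submod} to $X\vee Y$ and $Y'$. Fact (R2) follows from the definition and (R1). Fact (R3) follows from (R1), because the difference equals $r(W'\mid W)-r(W'\mid W\vee X)$.

\paragraph{Notation}
We write $x^+=\max\{x,0\}$ and identify $i$ with $\{i\}$. For $Q\subseteq\U$, the set $Q^{<i}$ consists of the members of $Q$ that arrive before $i$. The \emph{expected surplus} of agent $i$ at threshold $t$ is $u_i(t)=\E[(w_i-t)^+]$. It is continuous and non-increasing in $t$.

\section{Algorithm for Modularly Representable Polymatroids}\label{sec:modular}

We first define the class and show that any chain in the lattice divides a polymatroid of this class into layers. We then state a prophet inequality for one layer, postponing its proof to Section~\ref{sec:proof}. The main theorem follows by choosing the chain so that every layer meets the hypothesis of that inequality.

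\subsection{Modular Representations}\label{sec:reps}

\begin{definition}
An element $V$ of a ranked lattice is \emph{modular} if $r(V\mid Y)=r(V)-r(V\wedge Y)$ for every $Y\in L$. A rank function $f$ is \emph{modularly representable} if there are a ranked lattice and modular elements $V_1,\dots,V_n$ such that $f(S)=r(V_S)$ for all $S\subseteq\U$, where $V_S=\bigvee_{i\in S}V_i$.
\end{definition}

Only the agents' own elements have to be modular. The following proposition is proved in Appendix~\ref{app:examples}.

\begin{proposition}\label{pro:examples}
The following rank functions are modularly representable.
\begin{enumerate}
\item Linear rank functions $f(S)=\dim\sum_{i\in S}V_i$, where the $V_i$ are subspaces of a finite-dimensional vector space over any field.
\item The rank function of any matroid.
\item Any finite non-negative combination of modularly representable rank functions.
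\item The value of a maximum flow from a source to the demand nodes of the agents in $S$, in a directed network with rational capacities.
\end{enumerate}
\end{proposition}

Fix a modular representation of $f$ and a chain $0=W_0\le W_1\le\dots\le W_m$ in $L$. The $k$-th \emph{layer} is the function
\begin{equation}\label{eq:layer}
 h_k(S)=r\Big(\bigvee_{i\in S}(V_i\wedge W_k)\ \Big|\ W_{k-1}\Big).
\end{equation}
By (R1) and (R2), it is a rank function on $\U$.

\begin{lemma}\label{lem:layers}
The layers have the following properties.
\begin{enumerate}
\item[(a)] $\sum_k h_k(S)\le f(S)$ for every $S\subseteq\U$.
\item[(b)] $h_k(i)=r(V_i\mid W_{k-1})-r(V_i\mid W_k)$ for every $i$ and $k$.
\item[(c)] For every $k$ and $S$ there is an $X\ge W_{k-1}$ such that $h_k(S)=r(X\mid W_{k-1})$ and
\[
 h_k(i)-h_k(i\mid S)=r(V_i\mid W_{k-1})-r(V_i\mid X)\qquad\text{for all }i\in\U.
\]
\end{enumerate}
\end{lemma}

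\begin{proof}
Fix $k$, and write $K_i=V_i\wedge W_k$ and $K_S=\bigvee_{i\in S}K_i$. We have $K_S\le W_k$ and $K_S\le V_S$, so (R3) gives
\[
 h_k(S)=r(K_S\mid W_{k-1})-r(K_S\mid W_k)\le r(V_S\mid W_{k-1})-r(V_S\mid W_k).
\]
Summed over $k$, the right side telescopes to at most $r(V_S)=f(S)$. This proves (a).

Now let $X\le W_k$. From $K_i\le X\vee K_i\le W_k$ we get $V_i\wedge(X\vee K_i)=K_i$. Since $V_i$ is modular,
\[
 r(V_i\mid X\vee K_i)=r(V_i)-r(K_i)=r(V_i\mid W_k).
\]
As $K_i\le V_i$, fact (R2) gives $r(V_i\mid X)=r(K_i\mid X)+r(V_i\mid X\vee K_i)$. Hence
\begin{equation}\label{eq:piece}
 r(K_i\mid X)=r(V_i\mid X)-r(V_i\mid W_k).
\end{equation}
Taking $X=W_{k-1}$ proves (b). For (c), take $X=W_{k-1}\vee K_S$. Then $h_k(S)=r(X\mid W_{k-1})$ and $h_k(i\mid S)=r(K_i\mid X)$, and it remains to subtract \eqref{eq:piece} from (b).
\end{proof}

\subsection{Prophet Inequality for a Single Layer}\label{sec:single}

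Let $h$ be a rank function and let $T\ge0$. The \emph{greedy rule for $(h,T)$} calls an agent \emph{qualified} if her weight is at least $T$. With $Q$ denoting the set of qualified agents, it gives $h(i\mid Q^{<i})$ to each $i\in Q$ and nothing to the others. The rule is online, since $Q^{<i}$ is known when $i$ arrives.

The quantity $h(i)-h(i\mid S)$ is the part of agent $i$'s capacity that the agents in $S$ can block. The hypothesis below says that the threshold pays for the surplus blocked by any set.

\begin{theorem}\label{thm:single}
Suppose that
\begin{equation}\label{eq:stable}
 \sum_{i\in\U}u_i(T)\,\big(h(i)-h(i\mid S)\big)\le T\cdot h(S)\qquad\text{for all }S\subseteq\U.
\end{equation}
Then the greedy rule for $(h,T)$ always outputs a vector in $P_h$, and against the almighty adversary it earns at least $\sum_i u_i(T)\,h(i)$ in expectation.
\end{theorem}

\subsection{A Prophet Inequality with the Optimal Constant}\label{sec:half}

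For $W\le X$ with $r(X\mid W)>0$, let $t(W,X)$ be the solution $t\ge0$ of
\begin{equation}\label{eq:root}
 \sum_i u_i(t)\,\big(r(V_i\mid W)-r(V_i\mid X)\big)=t\cdot r(X\mid W).
\end{equation}
The left side is continuous, non-negative and non-increasing in $t$. So the solution exists and is unique, and the left side is at most the right side exactly when $t\ge t(W,X)$.

We build a chain starting from $W_0=0$. If $r(V_i\mid W_{k-1})=0$ for all $i$, we stop and set $m=k-1$. Otherwise we choose $W_k$ to maximize $t(W_{k-1},X)$ over all $X\ge W_{k-1}$ with $r(X\mid W_{k-1})>0$, and we let $T_k$ be the maximum. Because $r$ takes finitely many values, the maximum is attained and the process ends. Put $\Delta_k=r(W_k\mid W_{k-1})$.

The algorithm runs the greedy rule for $(h_k,T_k)$ for every $k$ in parallel, with $h_k$ as in \eqref{eq:layer}. Each agent receives the sum of the amounts assigned to her by these rules.

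\begin{lemma}\label{lem:chain}
Every pair $(h_k,T_k)$ satisfies \eqref{eq:stable}. Moreover $\sum_i u_i(T_k)\,h_k(i)=T_k\Delta_k$ for all $k$, and $T_1\ge T_2\ge\dots\ge T_m$.
\end{lemma}

\begin{proof}
For every $X\ge W_{k-1}$ we have
\begin{equation}\label{eq:max}
 \sum_i u_i(T_k)\,\big(r(V_i\mid W_{k-1})-r(V_i\mid X)\big)\le T_k\cdot r(X\mid W_{k-1}).
\end{equation}
If $r(X\mid W_{k-1})>0$, this holds because $T_k\ge t(W_{k-1},X)$. Otherwise both sides vanish by (R3). Lemma~\ref{lem:layers}(c) turns \eqref{eq:max} into \eqref{eq:stable}. For $X=W_k$ there is equality in \eqref{eq:max}, and Lemma~\ref{lem:layers}(b) turns this equality into the second claim. Finally, subtracting the equality from \eqref{eq:max} for $X=W_{k+1}$ gives
\[
 \sum_i u_i(T_k)\,\big(r(V_i\mid W_k)-r(V_i\mid W_{k+1})\big)\le T_k\cdot r(W_{k+1}\mid W_k),
\]
which says that $T_k\ge t(W_k,W_{k+1})=T_{k+1}$.
\end{proof}

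\begin{theorem}\label{thm:half}
For every modularly representable polymatroid there is a deterministic online algorithm that satisfies, against the almighty adversary,
\[
 \ALG\ge\frac12\cdot\OPT.
\]
If $r$ is integer-valued, the algorithm allocates integer amounts.
\end{theorem}

\begin{proof}
The output is a sum of vectors from $P_{h_1},\dots,P_{h_m}$, so it lies in $P_f$ by Lemma~\ref{lem:layers}(a). It is integral if $r$ is. Let $B=\sum_kT_k\Delta_k$. Allowing the adversary a separate order in each layer can only lower the reward. Theorem~\ref{thm:single} and Lemma~\ref{lem:chain} therefore give $\ALG\ge B$.

It remains to prove $\OPT\le2B$. Fix $t>0$, and let $\ell$ be the number of thresholds that exceed $t$. By Lemma~\ref{lem:chain}, these are $T_1,\dots,T_\ell$. Using (R2), Lemma~\ref{lem:layers}(b) and $r(V_i\mid W_m)=0$, we obtain for every $S$
\[
 f(S)\le r(W_\ell)+\sum_{i\in S}r(V_i\mid W_\ell)=\sum_{k:\,T_k>t}\Delta_k+\sum_{i\in S}\ \sum_{k:\,T_k\le t}h_k(i).
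\]
Take $S=\{i:w_i>t\}$ and integrate over $t$. By \eqref{eq:levels} and Lemma~\ref{lem:chain},
\[
 \OPT\le\sum_kT_k\Delta_k+\sum_k\sum_i\E[(w_i-T_k)^+]\,h_k(i)=2B.\qedhere
\]
\end{proof}

The constant cannot be improved, even for a fixed order. In the rank-one matroid, let a weight of $1$ be followed by a weight that is $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. No algorithm earns more than $1$, while $\OPT=2-\varepsilon$.

\subsection{Proof of the Single-Layer Prophet Inequality}\label{sec:proof}

The next lemma needs no hypothesis on $h$, and we use it again in Section~\ref{sec:general}.

\begin{lemma}\label{lem:greedy}
Let $h$ be a rank function, let $T\ge0$, and let $Q=\{i:w_i\ge T\}$. Then
\begin{align}
 \E\Big[\min_\pi\sum_{i\in Q}w_i\,h(i\mid Q^{<i})\Big]&\ge T\cdot\E[h(Q)]+\sum_iu_i(T)\cdot\E[h(i\mid Q)],\label{eq:g1}\\
 \E[h(Q)]&\ge\sum_i\Pr(i\in Q)\cdot\E[h(i\mid Q)].\label{eq:g2}
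\end{align}
\end{lemma}

\begin{proof}
In every order, the amounts $h(i\mid Q^{<i})$ for $i\in Q$ add up to $h(Q)$, and each is at least $h(i\mid Q\setminus i)$. So for every realization and every order,
\begin{align*}
 \sum_{i\in Q}w_i\,h(i\mid Q^{<i})&\ge T\cdot h(Q)+\sum_i(w_i-T)^+\,h(i\mid Q\setminus i),\\
 h(Q)&\ge\sum_i\one\{i\in Q\}\,h(i\mid Q\setminus i).
\end{align*}
The right sides do not involve the order. The factor $h(i\mid Q\setminus i)$ depends only on the weights of the other agents, so it is independent of $w_i$. It is also at least $h(i\mid Q)$. Taking expectations proves both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The agents of a set $S$ receive in total
\[
 \sum_{i\in S\cap Q}h(i\mid Q^{<i})\le\sum_{i\in S\cap Q}h\big(i\mid(S\cap Q)^{<i}\big)=h(S\cap Q)\le h(S),
\]
so the output lies in $P_h$. By \eqref{eq:stable} with $S=Q$, every realization satisfies
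\[
 T\cdot h(Q)+\sum_iu_i(T)\,h(i\mid Q)\ge\sum_iu_i(T)\,h(i).
\]
Now take expectations and apply \eqref{eq:g1}.
\end{proof}

Lemma~\ref{lem:greedy} is the only place where Theorems~\ref{thm:half} and~\ref{thm:general} use independence. All it needs is that a non-decreasing function of $w_i$ and a non-increasing function of the other weights have non-negative covariance. Both theorems therefore hold for negatively associated weights~\cite{JP} as well.

\section{Algorithm for Arbitrary Polymatroids}\label{sec:general}

We now work in the lattice $2^\U$ with an arbitrary rank function $f$. Given a chain of sets, the capacity available to $S$ in layer $k$ is still $f(S\mid W_{k-1})-f(S\mid W_k)$. However, this function need not be submodular. In the rank-two uniform matroid on three elements, with $W_0=\emptyset$ and $W_1=\{3\}$, it is $0$ on $\{1\}$ and on $\{2\}$ but $1$ on $\{1,2\}$. Intersections allowed us to replace it by the rank function $h_k$. Without them we need a different rule.

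\subsection{Layers without Intersections}

Fix sets $\emptyset=W_0\subseteq W_1\subseteq\dots\subseteq W_m=\U$ and thresholds $T_1>\dots>T_m>0$, and let $Q_k=\{i:w_i\ge T_k\}$. The \emph{deduction rule} gives agent $i$ the amount $z_i=\sum_kz_{ik}$, where $z_{ik}=0$ for $i\notin Q_k$ and
\begin{equation}\label{eq:rule}
 z_{ik}=\Big(f\big(i\mid W_{k-1}\cup Q_k^{<i}\big)-f(i\mid W_k)\Big)^+\qquad\text{for }i\in Q_k.
\end{equation}
The first term is what the greedy rule would give her if $W_{k-1}$ were reserved. The second is the most that she could draw from all later, cheaper layers together.

\begin{lemma}\label{lem:feasible}
The deduction rule outputs a vector in $P_f$ for all weights and all orders.
\end{lemma}

\begin{proof}
Fix $S$ and $k$, and let $A=\{i\in S:z_{ik}>0\}$, a subset of $Q_k$. Then
\begin{align*}
 \sum_{i\in S}z_{ik}&\le\sum_{i\in A}f\big(i\mid W_{k-1}\cup A^{<i}\big)-\sum_{i\in A}f(i\mid W_k)\\
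 &\le f(A\mid W_{k-1})-f(A\mid W_k)\ \le\ f(S\mid W_{k-1})-f(S\mid W_k),
\end{align*}
by (R1), (R2) and (R3) in turn. The sum over $k$ telescopes to $f(S)$.
\end{proof}

\subsection{A Prophet Inequality for All Polymatroids}

\begin{theorem}\label{thm:general}
For every polymatroid there is a deterministic online algorithm that satisfies, against the almighty adversary,
\[
 \ALG\ge\frac1{10}\cdot\OPT.
\]
If $f$ is integer-valued, the algorithm allocates integer amounts.
\end{theorem}

We may assume $\OPT>0$. The algorithm is the deduction rule, with thresholds and a chain that we now specify. The thresholds come from the usual random shift of a geometric grid.

\begin{lemma}\label{lem:grid}
There are thresholds $T_1>\dots>T_m>0$ with $T_{k+1}=T_k/4$ such that
\[
 \sum_{k=1}^mT_k\cdot\E[f(Q_k)]\ge\frac{32}{45}\cdot\OPT.
\]
\end{lemma}

\begin{proof}
Let $F(t)=\E[f(\{i:w_i\ge t\})]$. By \eqref{eq:levels},
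\[
 \int_0^1\sum_{j\in\mathbb Z}4^{j+\xi}F(4^{j+\xi})\,d\xi=\frac1{\ln4}\int_0^\infty F(t)\,dt\ge\frac{\OPT}{\ln 4}.
\]
Since $\ln4<45/32$, the series exceeds $\frac{32}{45}\OPT$ for some $\xi$. So does its sum over some finite interval of indices.
\end{proof}

Let $\tilde w_i$ be the largest threshold that is at most $w_i$, or $0$ if there is none. Define
\[
 p_{ik}=\Pr(i\in Q_k),\qquad\mu_{ik}=\E\big[\tilde w_i\,\one\{i\in Q_k\}\big],\qquad p_{i0}=\mu_{i0}=0.
\]
Because $\tilde w_i=T_k$ on the event $i\in Q_k\setminus Q_{k-1}$ (with $Q_0=\emptyset$), we have
\begin{equation}\label{eq:surplus}
 \E[(\tilde w_i-T_k)^+]=\mu_{ik}-T_kp_{ik}=\mu_{i,k-1}-T_kp_{i,k-1}.
\end{equation}
Set $\lambda=3/8$ and $W_0=\emptyset$. For $k=1,\dots,m-1$ in turn, let $W_k$ minimize
\begin{equation}\label{eq:potential}
 \Phi_k(W)=\lambda T_{k+1}\,f(W)+\sum_i\mu_{ik}\,f(i\mid W)
\end{equation}
over all $W$ with $W_{k-1}\subseteq W\subseteq\U$. Finally, let $W_m=\U$. The potential $\Phi_k$ weighs the capacity that $W$ withholds from layer $k+1$ against the value of heavier agents that $W$ leaves unprotected.

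\subsection{Proof of the General Prophet Inequality}

For $1\le k\le m$ define
\[
 y_k=\E[f(Q_k\mid W_{k-1})],\qquad g_{ik}=\E[f(i\mid W_{k-1}\cup Q_k)],\qquad M_k=\sum_i\mu_{ik}\,f(i\mid W_k).
\]
Put $y_0=M_0=0$, and note that $M_m=0$.

In layer $k$, agent $i$ contributes $w_iz_{ik}\ge\tilde w_iz_{ik}$, and dropping the positive part in \eqref{eq:rule} can only decrease the latter. Apply \eqref{eq:g1} to the weights $\tilde w$ and the rank function $f(\cdot\mid W_{k-1})$. Together with \eqref{eq:surplus}, it shows that $\ALG\ge G:=\sum_{k=1}^mG_k$, where
\begin{equation}\label{eq:Gk}
 G_k=T_ky_k+\sum_i(\mu_{ik}-T_kp_{ik})\,g_{ik}-M_k.
\end{equation}
Inequality \eqref{eq:g2}, applied to the same rank function, gives
\begin{equation}\label{eq:isolated}
 \sum_ip_{ik}\,g_{ik}\le y_k.
\end{equation}

We bound $G$ from below in terms of the two quantities
\[
 Y=\sum_{k=1}^mT_ky_k,\qquad D=\sum_{k=1}^{m-1}T_k\,f(W_k\mid W_{k-1}).
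\]
Both bounds use the random set $W_{k-1}\cup Q_k$. It is a competitor of $W_{k-1}$ in the minimization of $\Phi_{k-1}$, and also a competitor of $W_k$ in the minimization of $\Phi_k$.

\begin{proposition}\label{pro:Y}
$G\ge\frac38\,Y$.
\end{proposition}

\begin{proof}
Let $k\ge2$. Taking expectations in $\Phi_{k-1}(W_{k-1})\le\Phi_{k-1}(W_{k-1}\cup Q_k)$ gives
\[
 M_{k-1}\le\lambda T_ky_k+\sum_i\mu_{i,k-1}\,g_{ik}.
\]
Since $W_{k-1}\cup Q_k\supseteq W_{k-2}\cup Q_{k-1}$, we have $g_{ik}\le g_{i,k-1}$. So \eqref{eq:isolated} gives
\[
 \sum_ip_{i,k-1}\,g_{ik}\le y_{k-1}.
\]
Both displayed inequalities hold trivially for $k=1$. Rewriting \eqref{eq:Gk} with the last expression in \eqref{eq:surplus} and inserting them, we get
\[
 G_k\ge(1-\lambda)T_ky_k-T_ky_{k-1}+M_{k-1}-M_k.
\]
Sum over $k$. The terms $M_k$ cancel, and $\sum_kT_ky_{k-1}\le Y/4$. Hence $G\ge(\frac34-\lambda)Y=\frac38Y$.
\end{proof}

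\begin{proposition}\label{pro:D}
$G\ge\frac3{32}\,(D-Y)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Gk} and \eqref{eq:isolated}, $G_k\ge\sum_i\mu_{ik}\,g_{ik}-M_k$. In particular $G_m\ge0$. For $k<m$, taking expectations in $\Phi_k(W_k)\le\Phi_k(W_{k-1}\cup Q_k)$ gives
\[
 \lambda T_{k+1}\,f(W_k\mid W_{k-1})+M_k\le\lambda T_{k+1}\,y_k+\sum_i\mu_{ik}\,g_{ik}.
\]
Therefore $G_k\ge\frac\lambda4\,T_k\big(f(W_k\mid W_{k-1})-y_k\big)$ for $k<m$. Summing over $k$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Feasibility is Lemma~\ref{lem:feasible}, and integrality is clear from \eqref{eq:rule}. We have $\E[f(Q_k)]\le y_k+f(W_{k-1})$ and $f(W_{k-1})=\sum_{j<k}f(W_j\mid W_{j-1})$. Since $\sum_{k>j}T_k\le T_j/3$, Propositions~\ref{pro:Y} and~\ref{pro:D} give
\[
 \sum_{k=1}^mT_k\cdot\E[f(Q_k)]\le Y+\frac D3=\frac43\,Y+\frac{D-Y}3\le\frac{32}9\,G+\frac{32}9\,G.
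\]
By Lemma~\ref{lem:grid}, $\ALG\ge G\ge\frac9{64}\cdot\frac{32}{45}\cdot\OPT=\frac1{10}\cdot\OPT$.
\end{proof}

The best constant for arbitrary polymatroids thus lies between $1/10$ and $1/2$. The deduction rule charges two agents who overlap in a cheap layer again in every dearer layer for which both qualify. This is why we space the thresholds apart, and we do not see how to reach $1/2$ with this rule.

\section{Applications in Mechanism Design}\label{sec:applications}

Consider a seller whose feasible allocations form a polymatroid $P_f$. Buyer $i$ has a private value $v_i$ per unit and quasi-linear utility, and the values are independent with finite means. The two markets discussed in~\cite{DK} are both modularly representable.

\begin{itemize}
\item \textbf{Position Auctions:} Keyword $a$ interests a set $\Gamma_a$ of advertisers and has slots of qualities $\alpha^a_1\ge\alpha^a_2\ge\cdots$, eventually zero. The achievable click vectors have rank function
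\[
 f(S)=\sum_a\sum_{j\ge1}(\alpha^a_j-\alpha^a_{j+1})\min\{j,|S\cap\Gamma_a|\}.
\]
This is a non-negative combination of matroid rank functions, so one could also apply the theorem of~\cite{ABHM} to each term.
\item \textbf{Spatial Markets:} The seller routes flow to the buyers through a network with rational capacities. Here no such shortcut exists. Even selling two units to four buyers who can use at most $1$, $1$, $1$ and $2$ units gives a rank function that is not a non-negative combination of matroid rank functions (Appendix~\ref{app:examples}).
\end{itemize}

A \emph{layered posted-price mechanism} fixes layers $h_k$ and unit prices $\rho_{ik}$ in advance. When buyer $i$ arrives, she is offered, for each $k$, a lot of $h_k(i\mid A_k)$ units at $\rho_{ik}$ per unit, where $A_k$ is the set of earlier buyers of layer $k$. It is a dominant strategy to buy exactly the lots with $\rho_{ik}\le v_i$, and we assume that buyers do so. Recall that a distribution $F_i$ with positive density on an interval is \emph{regular} if the virtual value $\varphi_i(v)=v-(1-F_i(v))/F_i'(v)$ is non-decreasing.

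\begin{theorem}
Let $f$ be modularly representable, and let the buyers arrive in an order that may depend arbitrarily on their values. There is a layered posted-price mechanism with anonymous prices that obtains half of the optimal expected welfare. If the distributions are regular, there is also a layered posted-price mechanism that obtains half of the optimal expected revenue.
\end{theorem}

\begin{proof}
A buyer whose lot is empty does not affect later marginal ranks. So with $w=v$ and $\rho_{ik}=T_k$, the mechanism is the algorithm of Theorem~\ref{thm:half}.

For revenue, build the layers for the weights $w_i=\varphi_i(v_i)^+$. By Myerson's theorem~\cite{Mye}, the optimal revenue is at most $\OPT$ for these weights, and hence at most $2\sum_kT_k\Delta_k$. Discard the layers with $T_k=0$. In the others, let $\rho_{ik}=\inf\{v:\varphi_i(v)\ge T_k\}$, and make no offer if this set is empty. Then $\rho_{ik}\ge T_k$, because $\varphi_i(v)\le v$.

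The revenue of layer $k$ is the reward of the greedy rule for $(h_k,T_k)$ on the independent weights $\hat w_i=\rho_{ik}\one\{v_i\ge\rho_{ik}\}$, where $\hat w_i=0$ if no offer is made. The identity $\rho\Pr(v_i\ge\rho)=\E[\varphi_i(v_i)\one\{v_i\ge\rho\}]$ for $\rho$ in the support shows that
\[
 \E[(\hat w_i-T_k)^+]=\E[(\varphi_i(v_i)-T_k)^+]=u_i(T_k).
\]
Theorem~\ref{thm:single} therefore applies to $\hat w$. By Lemma~\ref{lem:chain}, layer $k$ has expected revenue at least $T_k\Delta_k$, even in the worst order.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pro:examples} and Two Examples}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{pro:examples}]
For (1), use the lattice of subspaces. Every subspace is modular by the dimension formula.

For (2), use the lattice of flats, and let $V_i$ be the closure of $i$. If $V_i\le Y$, then $r(V_i\mid Y)=0=r(V_i)-r(V_i\wedge Y)$. Otherwise $r(V_i\mid Y)=r(V_i)=1$ and $r(V_i\wedge Y)=0$.

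For (3), use the product of the lattices, with the corresponding combination of their ranks. A tuple of modular elements is modular.

For (4), by (3) we may scale the capacities to integers. Let $C$ be their sum, and replace each edge by parallel unit edges. Add $C$ new edges entering the source, and $C$ new terminal edges leaving each demand node. Call a set of terminal edges independent if it can be reached from the new source edges by edge-disjoint walks. This matroid is a gammoid of the line digraph, and every gammoid is representable over some field~\cite{Mas}. By integrality of maximum flows, $f(S)$ is the rank of the terminal edges of the agents in $S$. So (1) applies, with $V_i$ the span of the vectors that represent the terminal edges of agent $i$.
\end{proof}

\paragraph{A flow polymatroid that is not a combination of matroids}
Let $f(S)=\min\{2,\sum_{i\in S}d_i\}$ with $d=(1,1,1,2)$. Suppose that $f$ is a positive combination of matroid rank functions. Each of them, say $r$, must satisfy with equality every monotonicity or submodularity inequality that is tight for $f$. Hence $r(i)+r(j)=r(\{i,j\})=r(\U)=r(4)$ for all distinct $i,j\le3$. This gives $r(4)=2r(1)$. Since $r(4)\le1$ and $r(1)$ is an integer, $r$ is identically zero, a contradiction.

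\paragraph{A polymatroid with no modular representation}
In the V\'amos polymatroid on four agents, singletons have rank $2$, pairs other than $\{1,2\}$ have rank $3$, and all remaining non-empty sets have rank $4$. We recall Ingleton's argument~\cite{Ing}. In a modular representation, $K=V_3\wedge V_4$ would have rank $1$. For $j\in\{1,2\}$, fact (R3) would give
\[
 r(K\mid V_j)\le r(V_3\mid V_j)-r(V_3\mid V_j\vee V_4)=0.
\]
Applying (R3) again to $K\le V_2\vee K$ would give
\[
 1=r(K)-r(K\mid V_1)\le r(V_2\vee K)-r(V_2\vee K\mid V_1)=f(2)-f(2\mid1)=0,
\]
which is impossible. So this polymatroid is covered by Theorem~\ref{thm:general} but not by Theorem~\ref{thm:half}.

\end{document}
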